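\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathscr D}
\newcommand{\Gs}{\Gamma^\infty}
\newcommand{\hM}{\widehat M}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\adj}[1]{{}^t\!#1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\grad}{grad}
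\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical Modifications of Green-Hyperbolic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fewster proved that a holomorphic family $P+A(\lambda)$ of compactly supported, possibly nonlocal, modifications of a Green-hyperbolic operator has generalised Green operators outside a discrete set, provided that $A(\lambda)$ loses strictly fewer derivatives than the Green operators of $P$ supply. This excludes general zeroth-order modifications of Dirac operators and first-order modifications of wave operators. We extend the theorem to this critical order. To each closed relation on the cosphere bundle we attach a number, its loop gain, and we show that the conclusions persist when the essential norm of $A(\lambda)$, multiplied by the loop gain of its essential support, is less than one. The constant one is optimal for every $P$ covered by the theorem and every interior relation of positive loop gain. For wave, Dirac and Proca operators the loop gain is computed from Volterra operators along light rays. It vanishes for pseudolocal modifications, which therefore need no smallness condition. We also show that causal modifications have no exceptional parameter values.
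\end{abstract}

\section{Introduction}

A differential operator $P$ on a globally hyperbolic spacetime is Green-hyperbolic if it has retarded and advanced Green operators $E^\pm$ and the same is true of its formal dual~\cite{Baer}. The wave, Dirac and Proca operators are standard examples. Models such as noncommutative potential scattering~\cite{LV} lead one to add to $P$ an operator $A$ that acts inside a compact set $K$ but is not local there. Such a term can send a signal into its own past, so that $(P+A)\phi=f$ becomes a feedback problem. Formally, its Green operators are $E^\pm(I+AE^\pm)^{-1}$.

Lechner and Verch~\cite{LV} justified this formula in Minkowski spacetime for smooth kernels and small coupling. The closest result to ours is that of Fewster~\cite[Theorem~3.1]{Few}. He assumes that $E^\pm$ improve Sobolev regularity by $\beta$ orders and that a holomorphic family $A(\lambda)$ loses $\beta-\delta$ orders, where $\delta>0$. Then $A(\lambda)E^\pm$ is compact, and $P+A(\lambda)$ has generalised Green operators, holomorphic in $\lambda$, outside a discrete set. At an exceptional value there is a nonzero finite-dimensional space of smooth solutions with past- or future-compact support. Fewster shows by example that finite-dimensionality can fail when $\delta=0$. He leaves open whether the theorem has an extension to that case, which is the one that arises for a Dirac operator with a regularity-preserving potential~\cite[end of Section~3]{Few}.

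The purpose of this paper is to find that extension and to show that it is sharp. We use two pieces of information about $A$, both unchanged by compact perturbations. One is its essential norm $\|A\|_{e,s}$ as a map $H^{s+\beta}\to H^s$. The other is its essential support $R_s(A)$, a closed relation on the cosphere bundle that records where $A$ can move high-frequency waves. To any such relation $R$ we assign a \emph{loop gain} $g_s^\pm(R)\ge0$, defined in terms of $E^\pm$. Our main result, Theorem~\ref{thm:main}, gives all the conclusions of Fewster's theorem at $\delta=0$ under the condition
\begin{equation}\label{eq:intro}
 \|A(\lambda)\|_{e,s}\;g_s^\pm\big(R_s(A(\lambda))\big)<1 .
\end{equation}
If $\delta>0$ the first factor is zero, so the earlier theorem is a special case. We also strengthen its conclusions. In particular, the exceptional set is empty when the modification is local, or more generally causal.

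Theorem~\ref{thm:sharp} shows that the constant in~\eqref{eq:intro} cannot be increased, whatever the operator $P$ and whatever the relation of positive loop gain over the interior of $K$. For wave, Dirac and Proca operators we prove more. The loop gain is given by a formula involving only light rays (Theorem~\ref{thm:rays}). It vanishes for pseudolocal modifications, so these may be arbitrarily large. When it is positive, there is a family $\lambda A$ that satisfies~\eqref{eq:intro} for $|\lambda|<1$, and for which $P+\lambda A$ has infinitely many independent smooth solutions of past-compact support at a dense set of points in $|\lambda|\ge1$ (Theorem~\ref{thm:smooth}). Sharpness is meant among conditions on the essential norm and support; we do not claim that~\eqref{eq:intro} is necessary for each individual $A$.

Finster, Murro and Schmid~\cite{FMS} have studied the Cauchy problem for symmetric hyperbolic systems with nonlocal potentials given by bounded time kernels, which are either retarded, or small and of short time range. Their potentials need not have compact support, and neither set of results contains the other. Several of our ideas come from control theory. The loop gain is a microlocal analogue of the scaling bound for the structured singular value~\cite{Doyle}. That bound is known to be exact for perturbations with infinite multiplicity or arbitrary time variation~\cite{BFT,MT,Shamma} (see also~\cite{BGH}), and the convexity argument of Section~\ref{sec:sharp} follows the pattern of such results. The Riccati equation in Section~\ref{sec:rays} is used as in~\cite{Willems}.

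Section~\ref{sec:GH} fixes notation and defines the loop gain. Section~\ref{sec:main} states the main result and its converse, and Section~\ref{sec:wave} applies them to wave and Dirac operators. The proofs occupy Sections~\ref{sec:proof}--\ref{sec:sharp}. Appendix~\ref{appx} states the standard results that we use.

\section{Green-hyperbolic operators and loop gains}\label{sec:GH}

\textbf{Preliminaries.}
Let $M$ be a globally hyperbolic spacetime with finitely many components and signature $+-\cdots-$. We fix a smooth Cauchy temporal function $t$~\cite{BS}, and a complex vector bundle $B\to M$ of finite rank with a positive definite fibre metric. Its smooth sections form the space $\Gs$. The subscripts $0$, $K$, $\pc$ and $\fc$ indicate compact support, support in $K$, and past- or future-compact support. We write $\LL_b$ for continuous linear maps with the topology of bounded convergence. Inner products are linear in the second slot.

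Throughout, $P\colon\Gs\to\Gs$ is Green-hyperbolic. Thus there are linear maps $E^\pm\colon\Gs_0\to\Gs$ such that, for $f\in\Gs_0$,
\[
 \text{(G1)}\ \ E^\pm Pf=f,\qquad \text{(G2)}\ \ PE^\pm f=f,\qquad \text{(G3)}\ \ \supp E^\pm f\subset J^\pm(\supp f),
\]
and there are similar maps for the formal dual $\adj P$. By~\cite[Section~3]{Baer}, $P$ is bijective on $\Gs_{\pc/\fc}$, with a continuous inverse that extends $E^\pm$. We denote the inverse by $E^\pm$ as well.

\medskip\noindent\textbf{Modifications.}
Fix a compact set $K\subset M$. A \emph{$K$-modification} is a linear map $A\colon\Gs\to\Gs_K$ that annihilates every section vanishing on $K$. Following~\cite[Definition~2.4]{Few}, a retarded/advanced \emph{$K$-nonlocal Green operator} for $P+A$ is a linear map $\tilde E^\pm\colon\Gs_0\to\Gs$ that obeys (G1) and (G2) for $P+A$, and
\[
 \text{(G3$'$)}\qquad \supp\tilde E^\pm f\subset
 \begin{cases}J^\pm(\supp f)&\text{if }J^\pm(\supp f)\cap K=\varnothing,\\ J^\pm(K\cup\supp f)&\text{otherwise.}\end{cases}
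\]

\medskip\noindent\textbf{Sobolev norms and symbols.}
Let $O$ be a relatively compact open neighbourhood of $K$. By doubling a larger domain, we regard $O$ as an open subset of a closed manifold $\hM$, to which $B$, its fibre metric and the volume density extend. Fix $\chi\in C_0^\infty(O;[0,1])$ equal to $1$ near $K$. Every $K$-modification acts on sections over $\hM$, and so do the operators
\[
 T^\pm=\chi E^\pm\chi .
\]
Choose a smooth positive function $\omega$ on $T^*\hM\setminus0$, homogeneous of degree one. Let $Z=\{\omega=1\}$ be the cosphere bundle and $Z_U$ its part over a set $U$. Let $\Lambda\ge1$ be a self-adjoint classical pseudodifferential operator with principal symbol $\omega\,\mathrm{id}$. We write $H^s=H^s(\hM;B)$, with inner product $\ip uv_s=\ip{\Lambda^su}{\Lambda^sv}_{L^2}$. The spaces $H^s_0$ and $H^s_\loc$ are the compactly supported and local Sobolev spaces on $M$.

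A function $a\in C^\infty(Z)$ also stands for a classical operator of order zero with principal symbol $a\,\mathrm{id}$. If $\supp a\subset Z_{\inte K}$, we choose its kernel to be supported in $\inte K\times\inte K$. Modulo compact operators, the notation extends to all $a\in C(Z)$; see Appendix~\ref{appx}. The essential norm $\|\cdot\|_e$ of an operator is its distance from the compact operators. For $A\colon H^{s+\beta}\to H^s$, with $\beta$ fixed, we write it as $\|A\|_{e,s}$.

\medskip\noindent\textbf{Essential support and loop gain.}
Suppose that $T^\pm\colon H^s\to H^{s+\beta}$ and the $K$-modification $A\colon H^{s+\beta}\to H^s$ are bounded.

\begin{Definition}
The \emph{essential support} $R_s(A)$ is the set of $(x,y)\in Z\times Z$ such that $aAb\colon H^{s+\beta}\to H^s$ is noncompact whenever $a,b\in C(Z)$ and $a(x)b(y)\neq0$. It is a closed subset of $Z_K\times Z_K$. The \emph{loop gain} of a closed set $R\subset Z_K\times Z_K$ is
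\begin{equation}\label{eq:gain}
 g_s^\pm(R)=\inf\big\{\|bT^\pm a\|_e\colon\ 0\le a,b\in C(Z),\ \ a(x)b(y)\ge1\text{ for all }(x,y)\in R\big\},
\end{equation}
where the essential norm is that of maps $H^s\to H^{s+\beta}$.
\end{Definition}

Informally, $(x,y)\in R_s(A)$ means that $A$ can absorb a wave at $y$ and emit it at $x$. We call the pairs $(a,b)$ in~\eqref{eq:gain} \emph{admissible}. The loop gain is finite and increases with $R$. The infimum is unchanged if $a$ and $b$ are required to be smooth and strictly positive. It is also unchanged if they are required to be supported near $Z_K$, so it does not depend on $\chi$. Essential norms and loop gains do depend on $\omega$ and the fibre metric, but their vanishing does not.

\section{Main result and remarks}\label{sec:main}

The retarded and advanced cases are independent, and in each statement one sign is fixed.

\begin{Theorem}\label{thm:main}
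Let $\Omega\subset\CC$ be a connected open neighbourhood of zero, and let $A(\lambda)$, $\lambda\in\Omega$, be $K$-modifications with $A(0)=0$. Suppose there are $\beta,s_*\in\RR$ such that, for all $s\ge s_*$,
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $E^\pm$ extends to a continuous map $H^s_0\to H^{s+\beta}_\loc$;
\item[$(b)$] each $A(\lambda)$ extends to a bounded map $H^{s+\beta}\to H^s$;
\item[$(c)$] $\lambda\mapsto A(\lambda)E^\pm$ is holomorphic in $\LL_b(H_0^s,H^s)$;
\item[$(d)$] $\|A(\lambda)\|_{e,s}\,g_s^\pm\big(R_s(A(\lambda))\big)<1$ for each $\lambda\in\Omega$.
\end{enumerate}
Then the following hold.
\begin{enumerate}\itemsep=0pt
\item[$(A)$] For each $\lambda\in\Omega$, the kernel and cokernel of $P+A(\lambda)$ on $\Gs_{\pc/\fc}$ have the same finite dimension.
\item[$(B)$] The set $S^\pm$ on which this dimension is nonzero is closed and discrete in $\Omega$, and $0\notin S^\pm$.
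\item[$(C)$] $P+A(\lambda)$ has a retarded/advanced $K$-nonlocal Green operator if and only if $\lambda\notin S^\pm$. It is given by
\[
 \tilde E^\pm_\lambda=E^\pm\big(I+A(\lambda)E^\pm\big)^{-1}.
\]
The inverse and $\tilde E^\pm_\lambda$ are holomorphic on $\Omega\setminus S^\pm$, in $\LL_b(\Gs_0)$ and $\LL_b(\Gs_0,\Gs)$ respectively. They are meromorphic on $\Omega$, with principal parts of finite rank.
\item[$(D)$] For all $s\ge s_*$, $\tilde E^\pm_\lambda$ extends to a holomorphic family in $\LL_b(H_0^s,H^{s+\beta}_\loc)$ on $\Omega\setminus S^\pm$.
\item[$(E)$] If $\lambda\in\Omega$ and $\supp A(\lambda)\phi\subset J^\pm(\supp\phi)$ for all $\phi\in\Gs_0$, then $\lambda\notin S^\pm$ and $\tilde E^\pm_\lambda$ obeys {\rm(G3)}.
\end{enumerate}
\end{Theorem}

Hypothesis $(d)$ is optimal in the following sense.

\begin{Theorem}\label{thm:sharp}
Let $P$ be any Green-hyperbolic operator satisfying $(a)$ for $s\ge s_*$. Let $R$ be a compact subset of $Z_{\inte K}\times Z_{\inte K}$ with $g=g^\pm_{s_*}(R)>0$. Then there is a $K$-modification $A$ satisfying $(b)$ for $s\ge s_*$, with
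\[
 R_{s_*}(A)\subset R,\qquad \|A\|_{e,s_*}\le1/g,\qquad \|A\|_{e,s}=0\quad(s>s_*),
\]
such that, for $A(\lambda)=\lambda A$, conclusions $(A)$--$(D)$ hold on a connected open neighbourhood $\Omega$ of zero if and only if $\Omega\subset\{|\lambda|<1\}$.
\end{Theorem}

We make three remarks. First, if $A(\lambda)$ maps $H^{s+\beta}$ to $H^{s+\delta}$ with $\delta>0$, then $\|A(\lambda)\|_{e,s}=0$ by Rellich's theorem and $(d)$ is automatic. This recovers~\cite[Theorem~3.1]{Few}. Even then, part $(E)$ says more than its counterpart there, which gives ordinary Green operators for local modifications only outside the exceptional set.

Second, apart from the proof of $(D)$, hypotheses $(a)$, $(b)$ and $(d)$ serve only to show that $A(\lambda)T^\pm$ has essential spectral radius less than one on each $H^s$. Suppose that $A(\lambda)$ has a smooth kernel supported in $K\times K$ and holomorphic in $\lambda$. Then $A(\lambda)E^\pm$ also has a smooth kernel holomorphic in $\lambda$, obtained by applying a Green operator of $\adj P$ in the second variable. For such families, $(A)$--$(C)$ and $(E)$ therefore hold for every Green-hyperbolic $P$, without any Sobolev hypothesis.

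Third, part $(A)$ gives the duality theorem~\cite[Theorem~3.5]{Few} at the critical order, and without the restrictions on $\beta$ and $s_*$ imposed there.

\begin{Corollary}
Suppose that $P$ and $A(\lambda)$ satisfy the hypotheses of Theorem~$\ref{thm:main}$ for one sign, and that their formal duals do so for the opposite sign. Then, for all $\lambda\in\Omega$,
\[
 \dim\ker(P+A(\lambda))|_{\Gs_{\pc/\fc}}=\dim\ker(\adj P+\adj A(\lambda))|_{\Gs_{\fc/\pc}} .
\]
\end{Corollary}
\begin{proof}
Take the first alternative. An element of the kernel on the right is supported in $J^-(K)$, which meets every past-compact set compactly. If nonzero, it thus defines a nonzero functional on $\Gs_\pc$, and this functional annihilates the range of $P+A(\lambda)$. By $(A)$, the right-hand side is at most the left-hand side. Exchanging the two operators gives the reverse inequality.
\end{proof}

One might hope that $(d)$ could be dropped at least for small $|\lambda|$. This is false, because the essential norms may grow with $s$.

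\begin{Example}
Let $P=\partial_u\partial_v$ in null coordinates on $\RR^2$, so that $\beta=1$. Take $f,h\in C_0^\infty(\RR)$ of integral one, with $\supp f$ to the left of $\supp h$, and $\zeta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Define
\[
 (A\phi)(u,v)=-\zeta(u)f(v)\int h(v')(\partial_u\phi)(2u,v')\,\dd v' .
\]
For a large square $K$, the family $\lambda A$ satisfies $(a)$--$(c)$. Suppose that $P+\lambda A$ has a retarded $K$-nonlocal Green operator. Apply it to $k(u)f(v)$, where $0\ne k\in C_0^\infty(\frac12,1)$, and call the result $\phi$. Integrating the equation in $v$ shows that the smooth function $w(u)=\int h(v)\partial_u\phi(u,v)\,\dd v$ obeys
\[
 w(u)=k(u)+\lambda\zeta(u)w(2u).
\]
Hence $w=0$ on $[1,\infty)$, and $w(2^{-j}u)=\lambda^jk(u)$ for $u\in[\frac12,1]$ and $j\ge0$. Since $w$ vanishes at every $2^{-j}$, it vanishes to infinite order at $0$, which forces $\lambda=0$. So there is no retarded $K$-nonlocal Green operator for any $\lambda\neq0$.
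\end{Example}

\section{Application: wave and Dirac operators}\label{sec:wave}

From now on, whenever light rays appear, each component of $M$ has dimension at least two. We say that $P$ is of \emph{wave type} if $N=PQ$ is normally hyperbolic for some differential operator $Q$ on $B$. Let $q$ be the order of $Q$ and $\sigma$ its principal symbol. Normally hyperbolic operators ($q=0$), Dirac operators ($q=1$) and the Proca operator ($q=2$) are of wave type. We have $E^\pm=QE_N^\pm$, and $E_N^\pm$ maps $H_0^s$ continuously to $H^{s+1}_\loc$ for all real $s$ (see~\cite[Theorem~6.5.3]{DH}, and~\cite{IS} for bundles). Thus $(a)$ holds for all $s$ with $\beta=1-q$, and we fix this value.

We choose $\omega$ over $O$ to be the restriction of a positive homogeneous function on $T^*M\setminus0$ that is constant along the null geodesic flow. To obtain one, prescribe it on the null covectors over $\{t=0\}$, transport it by the flow, and extend. The set $\Sigma$ of null covectors of $M$ with $\omega=1$ is then foliated by \emph{rays}. These are curves $\gamma(\tau)=(x(\tau),\xi(\tau))$ in which $x$ is an inextendible future-directed null geodesic and $\dot x=\epsilon\xi^\sharp$, with $\epsilon=\pm1$.

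There is a unique connection $\nabla$ on $B$, not necessarily metric, such that $N-\nabla^\mu\nabla_\mu$ has order zero~\cite[Section~1.5]{BGP}. Let $U(\tau,\tau')$ be its parallel transport along a ray $\gamma$. For compactly supported sections $F$ along $\gamma$, put
\[
 (G_\gamma^\pm F)(\tau)=\tfrac12\,\sigma(\gamma(\tau))\int_{\pm(\tau-\tau')>0}U(\tau,\tau')F(\tau')\,\dd\tau' .
\]

\begin{Theorem}\label{thm:rays}
Let $P$ be of wave type. For all $s\in\RR$ and all nonnegative $a,b\in C(Z)$, the essential norm of $bT^\pm a\colon H^s\to H^{s+\beta}$ is
\begin{equation}\label{eq:rays}
 \|bT^\pm a\|_e=\sup_\gamma\|b\chi\,G_\gamma^\pm\,\chi a\|_{L^2(\dd\tau)\to L^2(\dd\tau)} .
\end{equation}
In particular, $g_s^\pm(R)=g^\pm(R)$ is independent of $s$.
\end{Theorem}

\begin{Corollary}\label{cor:zero}
Let $P$ be of wave type. Then $g^\pm(R)=g^\pm(R\cap(\Sigma\times\Sigma))$. This number is zero if there is a continuous function $\eta$ on $\Sigma$, strictly increasing along rays, such that $\pm(\eta(x)-\eta(y))\ge0$ on $R\cap(\Sigma\times\Sigma)$.
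\end{Corollary}
\begin{proof}
Let $a,b>0$ satisfy $a(x)b(y)>1$ on $R\cap(\Sigma\times\Sigma)$, and let $0\le d\in C(Z)$ vanish exactly on $\Sigma\cap Z_{\supp\chi}$. By compactness, $(a+Ld,b+Ld)$ is admissible for $R$ when $L$ is large. It gives the same value in~\eqref{eq:rays} as $(a,b)$, which proves the first claim.

For the second, extend $\eta$ continuously from $\Sigma\cap Z_{\supp\chi}$ to $Z$, and take $a=e^{\pm\kappa\eta}$ and $b=1/a$. This multiplies the kernel of $\chi G_\gamma^\pm\chi$ by $e^{-\kappa|\eta(\gamma(\tau))-\eta(\gamma(\tau'))|}$. The resulting Hilbert--Schmidt norm is continuous in $\gamma$ and decreases to zero as $\kappa\to\infty$. The rays meeting $\supp\chi$ form a compact set, so the convergence is uniform by Dini's theorem.
\end{proof}

Taking $\eta=t$, we see that $(d)$ holds for both signs, with no restriction on size, if $t(x)=t(y)$ on the essential support. This is so whenever the kernel of $A(\lambda)$ is smooth off the diagonal, and it remains so after adding a compact operator. For instance, let $D$ be a Dirac operator, and let the $K$-modification $A$ be the sum of a pseudodifferential operator of order zero and an operator that improves Sobolev regularity. Then \emph{$D+\lambda A$ has retarded and advanced $K$-nonlocal Green operators for all $\lambda$ outside a discrete subset of $\CC$}. No companion modification of the kind proposed in~\cite[Section~3]{Few} is needed.

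The proof of Theorem~\ref{thm:sharp} finds an obstruction in a single Sobolev space. For operators of wave type, the threshold is visible in smooth solutions.

\begin{Theorem}\label{thm:smooth}
Let $P$ be of wave type, and let $R\subset Z_{\inte K}\times Z_{\inte K}$ be compact with $g=g^\pm(R)>0$. Let $X$ be any nonempty countable subset of $\{|\lambda|\ge1\}$. Then there is a $K$-modification $A$ such that
\begin{enumerate}\itemsep=0pt
\item[$(i)$] for every $s\in\RR$, $A\colon H^{s+\beta}\to H^s$ is bounded, $R_s(A)\subset R$ and $\|A\|_{e,s}\le1/g$;
\item[$(ii)$] for every $\lambda\in X$, the kernel of $P+\lambda A$ on $\Gs_{\pc/\fc}$ is infinite-dimensional.
\end{enumerate}
\end{Theorem}

Together with Theorem~\ref{thm:main}, this determines the relations for which $\delta>0$ can simply be replaced by $\delta\ge0$ in~\cite[Theorem~3.1]{Few}.

\begin{Corollary}
Let $P$ be of wave type and let $R\subset Z_{\inte K}\times Z_{\inte K}$ be compact. Conclusions $(A)$--$(E)$ hold on $\Omega=\CC$ for all families of $K$-modifications satisfying $A(0)=0$, $(b)$, $(c)$ and $R_s(A(\lambda))\subset R$, if and only if $g^\pm(R)=0$.
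\end{Corollary}

\begin{Example}
Consider the Dirac operator on Minkowski spacetime, with unitary gamma matrices and inertial time $t$. Let $\omega=|\xi|/\sqrt2$, using the Euclidean norm. Then $\tau=t$ on rays, and $\sigma/2$ is a nonzero partial isometry, constant on each ray. So $G_\gamma^+$ may be replaced in~\eqref{eq:rays} by $(VF)(\tau)=\int_{-\infty}^\tau F$. Let $K'\subset\inte K$ be compact and convex, and let $\ell>0$ be the longest time that a light ray spends in $K'$.

First let $R=Z_{K'}\times Z_{K'}$. A pair is admissible exactly when the minima of $a$ and $b$ on $Z_{K'}$ have product at least one. The norm of $V$ on $L^2(0,\ell)$ is $2\ell/\pi$. This bounds $g^+(R)$ from below, and cutoffs to small convex neighbourhoods of $K'$ give equality. So the exact threshold for the essential norm of an arbitrary modification essentially supported over $K'$ is $\pi/(2\ell)$.

Next let $R_d=\{(x,y)\in R\colon t(y)\le t(x)+d\}$, where $0<d<\ell$, so that signals can be returned by at most a time $d$. With $\theta=\pi d/\ell$, we claim that
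\[
 \rho:=d\,e^{\theta\cot\theta}\,\frac{\sin\theta}\theta\ \le\ g^+(R_d)\ \le\ ed .
\]
For the upper bound take $a=e^{1+t/d}$ and $b=e^{-t/d}$, so that $bVa$ is convolution with a function of $L^1$ norm $ed$. For the lower bound take a ray that lies over $K'$ for $\tau\in[0,\ell]$. The function $v(\tau)=e^{\tau\theta\cot\theta/d}\sin(\theta\tau/d)$ solves $\rho v'(\tau)=v(\tau+d)$, and its maximum on $[0,\ell]$ is at $\ell-d$. Let $F=v'$ on $[0,\ell-d]$ and $F=0$ elsewhere. Then $(VF)(\tau+d)\ge\rho F(\tau)\ge0$, so $\|bVF\|_{L^2(0,\ell)}\ge\rho\|F/a\|$ for every positive admissible pair. Since $\rho\to ed$ as $\ell\to\infty$, the best threshold valid in all regions is $1/(ed)$. The constant $1/e$ is familiar from the oscillation theory of delay equations. For the Klein--Gordon operator, all these loop gains are halved.
\end{Example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

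In this and the following sections we treat the retarded case and drop the sign. Reversing the time orientation gives the advanced case. Two lemmas take the place of the compactness and the regularity bootstrap used in~\cite{Few}.

\begin{Lemma}\label{lem:gain}
The essential spectral radius of $AT$ on $H^s$ is at most $\|A\|_{e,s}\,g_s(R_s(A))$.
\end{Lemma}
\begin{proof}
Let $a,b\in C(Z)$ be strictly positive, with $a(x)b(y)>1$ on $R_s(A)$. Every point of $Z\times Z$ has a neighbourhood $W\times W'$ of one of two kinds: either $\inf_Wa\,\inf_{W'}b\ge1$, or $\theta A\theta'$ is compact whenever $\supp\theta\subset W$ and $\supp\theta'\subset W'$. Choose a finite partition of unity $(\theta_i)$ on $Z$ so fine that each $\supp\theta_i\times\supp\theta_j$ lies in such a neighbourhood. In the Banach space of bounded operators modulo compact operators, consider the entire function
\[
 \Phi(z)=a^{-z}Ab^{-z}=\sum_{i,j}(a^{-z}\theta_i)A(\theta_jb^{-z}).
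\]
For $\Re z\ge0$, each term either vanishes or has norm at most $\|A\|_{e,s}$, so $\Phi$ is bounded there. On the imaginary axis, $a^{-z}$ and $b^{-z}$ are unitary modulo compact operators, so $\|\Phi(z)\|_e=\|A\|_{e,s}$. The Phragm\'en--Lindel\"of theorem gives $\|\Phi(1)\|_e\le\|A\|_{e,s}$.

Modulo compact operators, $a^{-1}(AT)a=\Phi(1)\,bTa$. Hence the essential spectral radius of $AT$ is at most $\|A\|_{e,s}\|bTa\|_e$, and we take the infimum over $a$ and $b$.
\end{proof}

\begin{Lemma}\label{lem:reg}
Let $L$ be an operator on $\Gs(\hM)$ that extends to a Fredholm operator of index zero on $H^s$ for each $s\ge s_*$. If $u\in H^{s_*}$ and $Lu$ is smooth, then $u$ is smooth. The kernel of $L$ is independent of $s$, and its dimension equals that of the cokernel of $L$ on $\Gs(\hM)$.
\end{Lemma}
\begin{proof}
As $s$ increases, the kernel of $L$ in $H^s$ can only shrink, while the annihilator of $LH^s$ in $H^{-s}$ can only grow. The two spaces have the same finite dimension, so both are independent of $s$. In particular the kernel consists of smooth sections. If a smooth section $f$ is killed by the annihilator, then $f=Lu_s$ with $u_s\in H^s$ for each $s$. Any two solutions differ by an element of the kernel, so all solutions are smooth. Both remaining claims follow.
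\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{$1.$ The Fredholm property.} Put $Y(\lambda)=A(\lambda)T=A(\lambda)E\chi$. By $(c)$, this is a norm-holomorphic family on $H^s$ for each $s\ge s_*$. By $(d)$ and Lemma~\ref{lem:gain}, $I+zY(\lambda)$ is Fredholm for $|z|\le1$. Therefore $I+Y(\lambda)$ has index zero, and Lemma~\ref{lem:reg} applies to it.

Suppose that a linear map $W$ sends a vector space $\mathcal V$ into a subspace $\mathcal V_0$. Then $I+W$ has the same kernel on both spaces. The inclusion also induces an isomorphism of cokernels, because $f\equiv-Wf$ modulo the range, and $(I+W)f\in\mathcal V_0$ forces $f\in\mathcal V_0$. We apply this with $\mathcal V_0=\Gs_K$, first to $Y(\lambda)$ on $\Gs(\hM)$ and then to $A(\lambda)E$ on $\Gs_\pc$. These maps agree on $\Gs_K$. Since $(P+A(\lambda))E=I+A(\lambda)E$ and $E$ is bijective on $\Gs_\pc$, part $(A)$ follows. We also see that, for every $s$, the set $S$ consists of the points where $I+Y(\lambda)$ is not invertible on $H^s$. For $\lambda\in S$, some $f\in\Gs_K$ lies outside $(P+A(\lambda))\Gs_\pc$, so no retarded $K$-nonlocal Green operator exists.

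\emph{$2.$ Holomorphic inverses.} As $Y(0)=0$, the analytic Fredholm theorem gives $(B)$. It also shows that $(I+Y(\lambda))^{-1}$ is meromorphic on each $H^s$, with principal parts of finite rank. These inverses agree on smooth sections, so the orders of the poles do not depend on $s$, and they preserve $\Gs_K$. Hence
\[
 F(\lambda)=(I+Y(\lambda))^{-1}A(\lambda)E
\]
is holomorphic on $\Omega\setminus S$, and meromorphic on $\Omega$ with principal parts of finite rank, in $\LL_b(H_0^s,H^s)$ for every $s\ge s_*$. The same is then true in $\LL_b(\Gs_0,\Gs_K)$. Indeed, a bounded subset of $\Gs_0$ is bounded in every $H^s_0$, and the Sobolev norms define the topology of $\Gs_K$.

Using $A(\lambda)E=Y(\lambda)$ on $\Gs_K$, one checks by multiplying out that $I-F(\lambda)$ is a two-sided inverse of $I+A(\lambda)E$ on $\Gs_0$. Thus $\tilde E_\lambda=E-E\chi F(\lambda)$ has the dependence on $\lambda$ stated in $(C)$. With $(a)$, this formula gives $(D)$.

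\emph{$3.$ The Green operator identities.} These follow as in~\cite{Few}. On $\Gs_0$ we have
\[
 P+A(\lambda)=(I+A(\lambda)E)P,\qquad (P+A(\lambda))E=I+A(\lambda)E,
\]
which give (G1) and (G2). The section $F(\lambda)f$ is supported in $K$ and vanishes if $J^+(\supp f)$ misses $K$. This gives (G3$'$) and completes $(C)$.

\emph{$4.$ Causal modifications.} This step is in the spirit of Ringrose's theorem on compact operators with a continuous nest of invariant subspaces~\cite{Ringrose}. Fix $\lambda$ as in $(E)$, and let $r<1$ be the essential spectral radius of $Y=Y(\lambda)$ on $H^{s_*}$. For $f\in\Gs_0(O)$, every $Y^kf$ is supported in the compact set
\[
 K_f=(K\cup\supp f)\cap J^+(\supp f).
\]
The resolvent $(z-Y)^{-1}$ is meromorphic in $|z|>r$. By the Neumann series and analytic continuation, $(z-Y)^{-1}f$ is supported in $K_f$ there.

Let $\Pi$ be the residue at $z=-1$. It is a finite-rank projection onto the generalised eigenspace of $-1$, which lies in $\Gs_K$ by Lemma~\ref{lem:reg}, and $\supp\Pi f\subset K_f$. Take a vector field, compactly supported in $O$, along which $t$ has derivative one near $K$. Let $\Psi_\varepsilon$ transport sections along its flow for a time $\varepsilon$, using any connection. For small $\varepsilon>0$, the map $\Pi\Psi_\varepsilon$ on $\Ran\Pi$ raises the minimum of $t$ on the support by at least $\varepsilon$. Since $t$ is bounded on $K$, this map is nilpotent and has trace zero. But it tends to the identity of $\Ran\Pi$ as $\varepsilon\to0$. Hence $\Pi=0$, and $\lambda\notin S$.

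Finally, the support property of $(I+Y)^{-1}$ gives $\supp F(\lambda)f\subset J^+(\supp f)$ for all $f\in\Gs_0$, and (G3) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:rays}}\label{sec:rays}

The lower bound in~\eqref{eq:rays} comes from Gaussian beams, and the upper bound from a commutator estimate. We keep track of frequencies for later use. Let $h$ tend to zero through a sequence of positive numbers. A family of smooth sections $v_h$, bounded in $L^2$, is \emph{monochromatic} if
\begin{equation}\label{eq:mono}
 \|(h\Lambda)^sv_h-v_h\|_0\to0\qquad\text{for all }s\in\RR .
\end{equation}
By the spectral theorem it suffices to check integer $s$, and the convergence is then locally uniform in $s$. The pairing of such a family with a fixed smooth section is $O(h^\infty)$. If $\mathsf C$ is a classical pseudodifferential operator of order $r$, then $h^r\mathsf Cv_h$ is again monochromatic, because $[\Lambda^s,\mathsf C]$ has order $r+s-1$.

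\begin{Lemma}\label{lem:beam}
Let $F$ be a smooth section along a ray $\gamma$, compactly supported over $O$. There is a monochromatic family $F_h$ with defect measure $|F|^2\dd\tau$ on $\gamma$, such that $h^{-\beta}TF_h$ is monochromatic with defect measure $|\chi G_\gamma\chi F|^2\dd\tau$.
\end{Lemma}
\begin{proof}
Fix $t_1$ with $|t|<t_1$ on $\overline O$, and consider the part of the geodesic with $|t|\le t_1+2$. Let $d$ be an auxiliary Riemannian distance to the geodesic, let $n$ be the dimension of its component, and denote the Lorentzian product by a dot. The Gaussian beam construction~\cite{Ralston}, \cite[Section~2.2]{Sbierski} gives smooth complex functions $\varphi$ and $\alpha\ne0$ on a tube about this segment. They satisfy $\varphi=0$ and $\dd\varphi=\xi$ on the geodesic and, for some $c>0$,
\[
 \Im\varphi\ge cd^2,\qquad \dd\varphi\cdot\dd\varphi=O(d^3),\qquad 2\,\dd\varphi\cdot\dd\alpha+(\Box\varphi)\alpha=O(d).
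\]
Put $w_h=h^{-(n-1)/4}e^{\ii\varphi/h}\alpha$.

Let $v$ be a smooth section, compactly supported in the tube, with $v=O(d^j)$. Then $w_hv$ is $e^{\ii\Re\varphi/h}$ times an amplitude whose derivatives of order $k$ are $O(h^{(j-k)/2})$ in $L^2$. Since $\dd\Re\varphi\ne0$ in a thin tube, the usual expansion of a pseudodifferential operator on an oscillatory function gives
\begin{equation}\label{eq:wkb}
 \|w_hv\|_{H^s}=O(h^{j/2-s}),\qquad \|h^r\mathsf C(w_hv)-w_h\,\sigma_{\mathsf C}(\dd\Re\varphi)v\|_{L^2}\to0,
\end{equation}
for all real $s$ and every classical $\mathsf C$ of order $r$ with principal symbol $\sigma_{\mathsf C}$. In particular, the three conditions above give $h\Box w_h=O(h^{1/2})$ locally in $L^2$.

By Laplace's method, the measure $|w_h|^2\mathrm{vol}$ tends to $\varrho(\tau)\dd\tau$ on the geodesic, with $\varrho>0$. The current $h\Im(\overline{w_h}\grad w_h)$ tends to $\varrho\,\xi^\sharp\dd\tau$, and its divergence $h\Im(\overline{w_h}\Box w_h)$ tends to zero. So $\varrho$ is constant, and we normalise it to $1$. For $v$ supported in $O$, \eqref{eq:wkb} now shows that $w_hv$ is monochromatic with defect measure $|v|^2\dd\tau$ on $\gamma$, since $\omega=1$ there.

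Extend $F$ to a section compactly supported in the intersection of the tube with $O$, and set $F_h=w_hF$. Choose $v$ compactly supported in the tube and equal to
\[
 -\frac{\ii\epsilon}2\int_{\tau'<\tau}U(\tau,\tau')(\chi F)(\tau')\,\dd\tau'
\]
on the geodesic for $t\le t_1+1$. We have
\[
 N(hw_hv)=h(\Box w_h)v+2h\nabla_{\grad w_h}v+hw_hNv=\chi F_h+r_h+r_h',
\]
where $r'_h$ is supported in $\{t\ge t_1\}$ and, by~\eqref{eq:wkb}, $\|r_h\|_{H^s}=O(h^{1/2-s})$ for all $s$. Now apply $\chi QE_N$, which annihilates $r_h'$. We find
\[
 h^{-\beta}TF_h=h^q\chi Q(w_hv)+O(h^{1/2-s})\quad\text{in every }H^s .
\]
As $|\sigma v|=|G_\gamma\chi F|$ on $\gamma$ over $O$, the lemma follows from~\eqref{eq:wkb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
We first take $a$ and $b$ smooth and strictly positive, and write $\tilde a=\chi a$ and $\tilde b=\chi b$.

\emph{$1.$ The lower bound.} The family $h^sa^{-1}F_h$ tends weakly to zero in $H^s$, and its norm tends to $\|F/a\|$. Its image under $bTa$ has $H^{s+\beta}$ norm tending to $\|\tilde bG_\gamma\chi F\|$. Hence
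\[
 c_0:=\sup_\gamma\|\tilde bG_\gamma\tilde a\|\le\|bTa\|_e .
\]

\emph{$2.$ A Riccati equation.} Fix $c>c_0$. For a field $C$ of Hermitian endomorphisms of $B$ along a ray, define $\dot C$ by
\[
 \tfrac{\dd}{\dd\tau}\ip v{Cv}=\ip v{\dot Cv}+2\Re\ip{\nabla_\tau v}{Cv}.
\]
With $t_1$ as above, we solve
\begin{equation}\label{eq:ric}
 -\dot C=\tilde b^2\sigma^*\sigma+\frac{\tilde a^2}{4c^2}C^2,\qquad C=0\ \text{ for }t\ge t_1,
\end{equation}
backwards along each ray. Testing with parallel sections shows that $C\ge0$ as long as the solution exists.

For an upper bound at a point $\tau_0$ of existence, take $w$ in the fibre there. For $\tau\ge\tau_0$, solve the linear equation $\nabla_\tau v=\frac12\tilde aF$ with $v(\tau_0)=w$, where $F=\tilde aCv/(2c^2)$. Then~\eqref{eq:ric} gives
\[
 \tfrac\dd{\dd\tau}\ip v{Cv}=c^2|F|^2-\tilde b^2|\sigma v|^2 .
\]
Moreover $\sigma v=\sigma Uw+G_\gamma\tilde aF$, where $U=U(\cdot,\tau_0)$ and $F$ is extended by zero. With norms in $L^2(\tau>\tau_0)$, we obtain
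\[
 \ip w{C(\tau_0)w}=\|\tilde b\sigma v\|^2-c^2\|F\|^2
 \le\big(\|\tilde b\sigma Uw\|+c_0\|F\|\big)^2-c^2\|F\|^2
 \le\frac{c^2}{c^2-c_0^2}\|\tilde b\sigma Uw\|^2 .
\]
This bound is locally uniform in $\tau_0$, so $C$ exists on the whole ray. Every ray crosses $\{t=t_1\}$ once and transversally. By smooth dependence on parameters, $C$ is therefore smooth on $\Sigma$.

\emph{$3.$ The upper bound.} Let $F_k$ be smooth and tend weakly to zero in $H^s$, with $\limsup\|F_k\|_s\le1$. We must show that $\limsup\|bTaF_k\|_{s+\beta}\le c$. After multiplying by a cutoff equal to $1$ on $\supp\chi$, we may assume that the $F_k$ are supported in a fixed compact subset of $O$. Put $f_k=\chi aF_k$ and $u_k=E_Nf_k$.

Pass to a subsequence along which $(u_k,F_k)$ has a matrix-valued defect measure $\mathfrak m$ in $H^{s+1}_\loc\oplus H^s_\loc$. As in Appendix~\ref{appx}, we integrate Hermitian forms in fibre variables $(u,F)$ against $\mathfrak m$. We have $Nu_k\to0$ in $H^{s-1}$ and $\supp u_k\subset J^+(\supp\chi)$. So the components of $\mathfrak m$ that involve $u$ are supported in the part $\Sigma'$ of $\Sigma$ over $J^+(\supp\chi)$.

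The set $\Sigma'\cap\{t\le t_1\}$ is compact. Hence there is a compactly supported, formally self-adjoint classical operator $\mathsf C$ of order $2s+1$ whose principal symbol equals $\epsilon C$ on a neighbourhood of $\Sigma'$ in $\Sigma$. In a local unitary frame with connection form $\Gamma$, we have $N=\Box+2\Gamma^\mu\partial_\mu$ modulo order zero. Thus $\mathsf CN-N^*\mathsf C$ has order $2s+2$ and principal symbol
\[
 -2\ii\big(\mathcal X\sigma_{\mathsf C}-\Gamma(\xi^\sharp)^*\sigma_{\mathsf C}-\sigma_{\mathsf C}\Gamma(\xi^\sharp)\big),
\]
where $\mathcal X$ generates the geodesic flow. By our choice of $\omega$, $\mathcal X$ is tangent to $\Sigma$, where it equals $\epsilon\,\dd/\dd\tau$. So the symbol is $-2\ii\dot C$ on $\Sigma'$. Taking limits in the identity
\[
 \ip{u_k}{(\mathsf CN-N^*\mathsf C)u_k}_{L^2}=2\ii\Im\ip{\mathsf Cu_k}{f_k}_{L^2},
\]
we find
\[
 -\int_{\Sigma'}\ip u{\dot Cu}\,\dd\mathfrak m=\int_{\Sigma'}\epsilon\tilde a\Im\ip{Cu}F\,\dd\mathfrak m
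 \le\int_{\Sigma'}\Big(\frac{\tilde a^2}{4c^2}|Cu|^2+c^2|F|^2\Big)\dd\mathfrak m .
\]
By~\eqref{eq:ric}, the terms in $|Cu|^2$ cancel, leaving $\int\tilde b^2|\sigma u|^2\dd\mathfrak m\le c^2$. Since $bTaF_k=b\chi Qu_k$, the left-hand side is the limit of $\|bTaF_k\|^2_{s+\beta}$. Letting $c\downarrow c_0$ proves~\eqref{eq:rays} for smooth positive $a$ and $b$.

The case $a=b=1$ shows that the operators $\chi G_\gamma\chi$ are uniformly bounded. Both sides of~\eqref{eq:rays} are therefore continuous in $a,b\in C(Z)$, and the general case follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:smooth}}\label{sec:sharp}

We first find sources $f_k$ whose responses $u_k=Tf_k$ are large enough, and in the right places, to reproduce them through $R$. We then construct finite-rank operators that send $u_l$ approximately to $f_k$, and add these at widely separated frequencies. For Theorem~\ref{thm:sharp} put $s=s_*$, and for Theorem~\ref{thm:smooth} put $s=0$. In both cases $g=g_s(R)$. Fix $\zeta\in C_0^\infty(\inte K;[0,1])$ equal to $1$ at the base points of both projections of $R$.

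\begin{Lemma}\label{lem:pair}
There are $f_k\in\Gs_K$, tending weakly to zero in $H^s$ with $\|f_k\|_s\to1$, with the following property. The defect measures $\mu$ of $f_k$ in $H^s$ and $\nu$ of $u_k=Tf_k$ in $H^{s+\beta}$ exist, and
\begin{equation}\label{eq:hall}
 g^2\int p\,\dd\mu\le\int p'\,\dd\nu
\end{equation}
whenever $0\le p,p'\in C(Z)$ and $p(x)\le p'(y)$ for all $(x,y)\in R$. In the setting of Theorem~$\ref{thm:smooth}$, one can arrange that $f_k$ and $h_k^{-\beta}u_k$ are monochromatic for some $h_k\to0$.
\end{Lemma}
\begin{proof}
Let $\DD$ be the set of pairs $(\mu,\nu)$ that arise from weakly null sequences $f_k\in\Gs(\hM)$ with $\|f_k\|_s\to1$. It is bounded, and weak-$*$ closed by a diagonal argument, so it is compact. It is also convex. Indeed, given two such sequences and $\vartheta\in[0,1]$, consider $\sqrt\vartheta f_k+\sqrt{1-\vartheta}f'_{l(k)}$. If $l(k)$ grows fast enough, the cross terms tend to zero for a countable dense set of symbols, and hence for all symbols.

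Let $\mathscr W$ be the convex set of pairs of smooth strictly positive functions with $p(x)\le p'(y)$ on $R$. For such a pair, $a=p^{-1/2}$ and $b=(p')^{1/2}$ are admissible. So there are smooth unit vectors $F_k$, tending weakly to zero, with $\lim\|bTaF_k\|_{s+\beta}\ge g$. A normalised subsequence of $aF_k$ gives an element of $\DD$ for which
\[
 \int p'\,\dd\nu-g^2\int p\,\dd\mu\ge0 .
\]
By the minimax theorem, a single $(\mu,\nu)\in\DD$ satisfies this for all of $\mathscr W$. Uniform approximation gives~\eqref{eq:hall}.

In the setting of Theorem~\ref{thm:smooth}, replace $\DD$ by the closed convex hull $\DD_0$ of the pairs
\[
 \big(|F|^2\dd\tau,\ |\chi G_\gamma\chi F|^2\dd\tau\big),\qquad \|F\|=1,
\]
from Lemma~\ref{lem:beam}. By Theorem~\ref{thm:rays} and compactness, the same minimax argument applies to $\DD_0$. Convex combinations over distinct rays are realised by sums of beams, because sequences with disjointly supported defect measures have vanishing cross terms. Such combinations are dense in $\DD_0$, since any ray can be displaced slightly. A diagonal argument, using~\eqref{eq:mono} for integer $s$, then realises every element of $\DD_0$ by monochromatic sequences.

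Finally, taking $p=(1-\zeta)^2$ and $p'=0$ in~\eqref{eq:hall} shows that $\|(1-\zeta)f_k\|_s\to0$. We may therefore replace $f_k$ by $\zeta f_k\in\Gs_K$. In the monochromatic case $h_k^r\|(1-\zeta)f_k\|_r\to0$ for all $r$, so that property is preserved for both sequences.
\end{proof}

Choose $a_r,b_r\in C^\infty(Z)$, $r\ge1$, such that each $\supp a_r\times\supp b_r$ is disjoint from $R$, and the sets $\{a_r\ne0\}\times\{b_r\ne0\}$ cover the complement of $R$. Below, unlabelled operator norms are those of maps $H^{s+\beta}\to H^s$.

\begin{Lemma}\label{lem:block}
For each $m\ge1$ there are finitely many $\theta_i\in C^\infty(Z)$, supported over $\inte K$, and constants $c_{ij}\ge0$, such that the finite-rank $K$-modifications
\[
 A^m_{kl}\phi=\sum_{i,j}c_{ij}\ip{u_l}{\theta_j\phi}_{s+\beta}\,\theta_if_k
\]
satisfy, as $k$ and $l$ tend to infinity independently,
\[
 \limsup\|A^m_{kl}\|\le1/g,\qquad\|A^m_{kl}u_l-f_k\|_s\to0,\qquad\|a_rA^m_{kl}b_r\|\to0\quad(r\le m).
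\]
\end{Lemma}
\begin{proof}
Take a smooth partition of unity $(\theta_i)$ on $Z$, and write $i\sim j$ if $\supp\theta_i\times\supp\theta_j$ meets $R$. Choose it so fine that, when $i\sim j$, this product lies over $\inte K\times\inte K$ and misses $\supp a_r\times\supp b_r$ for all $r\le m$. Put $\mu_i=\int\theta_i\,\dd\mu$ and $\nu_j=\int\theta_j\,\dd\nu$.

Let $\mathcal I$ be a set of indices, and let $\mathcal J$ be the set of $j$ with $i\sim j$ for some $i\in\mathcal I$. Put $p=\sum_{\mathcal I}\theta_i$ and $p'=\sum_{\mathcal J}\theta_j$. If $(x,y)\in R$ and $p(x)>0$, then $p'(y)=1$. So~\eqref{eq:hall} gives $g^2\sum_{\mathcal I}\mu_i\le\sum_{\mathcal J}\nu_j$. By the supply--demand theorem there are $\pi_{ij}\ge0$, vanishing unless $i\sim j$, with
\[
 \sum_j\pi_{ij}=g^2\mu_i,\qquad\sum_i\pi_{ij}\le\nu_j .
\]
Set $c_{ij}=\pi_{ij}/(g^2\mu_i\nu_j)$ when $\pi_{ij}>0$, and discard all other terms.

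We have $\ip{u_l}{\theta_ju_l}_{s+\beta}\to\nu_j$, and $\sum_jc_{ij}\nu_j=1$ when $\mu_i>0$. Also $\theta_if_k\to0$ when $\mu_i=0$, and $\sum_i\theta_if_k-f_k\to0$. These facts prove the second assertion. The third holds because, in each term, one of $a_r\theta_i$ and $\theta_jb_r$ is compact.

For the first, factor $A^m_{kl}=g^{-1}V_k\mathcal MW_l^*$. Here $\mathcal M_{ij}=\pi_{ij}/(g^2\mu_i\nu_j)^{1/2}$, and $V_k$ and $W_l$ send standard basis vectors to $\theta_if_k/\sqrt{\mu_i}\in H^s$ and $\theta_j^*u_l/\sqrt{\nu_j}\in H^{s+\beta}$. The Cauchy--Schwarz inequality with weights $\pi_{ij}$ gives $\|\mathcal M\|\le1$. Since $\sum\theta_i=1$, convexity gives
\[
 \lim_k\|V_kz\|_s^2=\int\Big|\sum_i\theta_i\frac{z_i}{\sqrt{\mu_i}}\Big|^2\dd\mu\le\int\sum_i\theta_i\frac{|z_i|^2}{\mu_i}\,\dd\mu=|z|^2 .
\]
The domain has finite dimension, so $\limsup\|V_k\|\le1$. The same argument applies to $W_l$.
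\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We choose indices $k_1<k_2<\cdots$ inductively, together with the spectral projections $\Pi_m$ of $\Lambda$ for consecutive disjoint bounded intervals. Write $f^m=f_{k_m}$, $u^m=u_{k_m}$ and $A_m=A^m_{k_mk_{m+1}}$. We require each of the following to be at most $2^{-m}$:
\begin{enumerate}\itemsep=0pt
\item[(1)] $\|A_m\|-1/g$, \ $\|A_mu^{m+1}-f^m\|_s$, \ and $\|a_rA_mb_r\|$ for $r\le m$;
\item[(2)] $\|A_m-\Pi_mA_m\Pi_{m+1}\|$, \ $\|(I-\Pi_m)f^m\|_s$ \ and \ $\|(I-\Pi_m)u^m\|_{s+\beta}$;
\item[(3)] the norm of $A_m\colon H^{s+\beta+1/m}\to H^{s+m}$.
\end{enumerate}
Lemma~\ref{lem:block} gives (1) if $k_m$ and $k_{m+1}$ are large. For (2), only finitely many vectors depend on $k_m$, and each tends weakly to zero as $k_m\to\infty$. Their components in the finite-dimensional range of $\Pi_1+\dots+\Pi_{m-1}$ can thus be made small, after which we take the $m$th interval long enough. Condition (3) holds if $k_{m+1}$ is large compared with $k_m$, because $f^m$ is smooth and $H^{s+\beta+1/m}$ embeds compactly in $H^{s+\beta}$.

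Put $A=-\sum_mA_m$. By (3), for $s'>s$ the series converges in norm as maps from $H^{s'+\beta}$ to every Sobolev space. So $A$ is a $K$-modification and $\|A\|_{e,s'}=0$. By (2), on $H^{s+\beta}$ it differs by a compact operator from the orthogonal direct sum $-\sum\Pi_mA_m\Pi_{m+1}$. Together with (1), this shows that $A$ is bounded, that $\|A\|_{e,s}\le1/g$, and that
\begin{equation}\label{eq:shift}
 \|ATf^{m+1}+f^m\|_s\to0 .
\end{equation}
Each $a_rAb_r$ is a norm-convergent sum of finite-rank operators, so $R_s(A)\subset R$. Theorem~\ref{thm:main} therefore applies to $\lambda A$ for $|\lambda|<1$.

If $\Omega$ is not contained in the open unit disc, it contains an arc of the unit circle. Suppose that $(B)$--$(D)$ hold on $\Omega$, and take $\lambda\notin S$ on this arc. For $f\in\Gs_K$, the sections $Ef$ and $\tilde E_\lambda(I+\lambda AT)f$ have past-compact support and the same image under $P+\lambda A$, so they agree. Hence $f=(I-\lambda A\tilde E_\lambda)(I+\lambda AT)f$, and $(D)$ gives
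\[
 \|f\|_s\le C\|(I+\lambda AT)f\|_s\qquad(f\in\Gs_K).
\]
Insert $f=\sum_{m=m_0+1}^{m_0+L}\lambda^{-m}f^m$ and let $m_0\to\infty$. By (2), the left-hand side tends to $\sqrt L$. By~\eqref{eq:shift} the sum on the right telescopes, so the right-hand side has upper limit at most $2C$. This is a contradiction for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\lambda_1,\lambda_2,\dots$ list each element of $X$ infinitely often, and put $z_m=1/\lambda_m$, so that $|z_m|\le1$. Write $\|\cdot\|_{(s')}$ for the norm of maps $H^{s'+\beta}\to H^{s'}$. We construct finite-rank $K$-modifications $A_m$ with smooth kernels, indices $k_m$, and mutually orthogonal spectral projections $\Pi_m$ of $\Lambda$. With $f^m=f_{k_m}$ and $u^m=u_{k_m}$, they will satisfy:
\begin{enumerate}\itemsep=0pt
\item[(1)] $u^1,\dots,u^m$ are linearly independent on $\inte K$;
\item[(2)] $A_mu^j=0$ for $j<m$, and $(A_1+\dots+A_m)u^m=-z_mf^m$;
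\item[(3)] for $|s'|\le m$ and $r\le m$, each of the quantities
\[
 \|A_m\|_{(s')}-1/g,\qquad\|A_m-\Pi_mA_m\Pi_m\|_{(s')},\qquad\|a_rA_mb_r\|_{(s')}
\]
is at most $2^{-m}$.
\end{enumerate}

Suppose that the first $m-1$ steps are complete. The operator $A^m_{kk}\Lambda^{-\beta}$ is a sum of a fixed number of terms $v_k\ip{v_k'}{\cdot}_0$, with $v_k$ and $v_k'$ monochromatic. The same is true of $a_rA^m_{kk}b_r\Lambda^{-\beta}$. By~\eqref{eq:mono}, conjugation by $\Lambda^{s'}$ changes such a sum by $o(1)$ in $L^2$ operator norm as $k\to\infty$, uniformly for $|s'|\le m$. So does a further compression by the spectral projection of $\Lambda$ for $[1/(2h_k),2/h_k]$, which we take as $\Pi_m$. Lemma~\ref{lem:block} now shows that, for $-z_mA^m_{kk}$, the quantities in (3) have upper limit at most zero as $k\to\infty$. It remains to obtain (1) and (2) by a correction that is $o(1)$ in all these norms.

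By (1) at the previous step, there is a projection $\Theta$ onto the span of $u^1,\dots,u^{m-1}$ that is defined by integration against smooth sections supported in $\inte K$. Put
\[
 \ell_k(\phi)=\ip{u_k}{\zeta(I-\Theta)\phi}_\beta,\qquad
 e_k=z_m\big(A^m_{kk}(I-\Theta)u_k-f_k\big)-\sum_{j<m}A_ju_k\in\Gs_K .
\]
Pairings of monochromatic sequences with fixed smooth sections are $O(h_k^\infty)$, so all contributions of $\Theta$ and of the $A_j$ are negligible. Consequently
\[
 \ell_k(u_k)\to\int\zeta\,\dd\nu\ge g^2,
\]
where we used~\eqref{eq:hall} with $p=1$ and $p'=\zeta$. Also $\ell_k$ has norm $O(h_k^{s'})$ on $H^{s'+\beta}$. The sequence $A^m_{kk}u_k-f_k$ is monochromatic and tends to zero in $L^2$, so $\|e_k\|_{s'}=o(h_k^{-s'})$. It follows that the $K$-modification
\[
 A_m\phi=-z_mA^m_{kk}(I-\Theta)\phi+\frac{\ell_k(\phi)}{\ell_k(u_k)}\,e_k
\]
differs from $-z_mA^m_{kk}$ by $o(1)$ in $\|\cdot\|_{(s')}$, uniformly for $|s'|\le m$. It satisfies (2) by construction. Condition (1) holds because $\ell_k$ vanishes on $u^1,\dots,u^{m-1}$ but not on $u_k$. Taking $k_m=k$ large completes the step.

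Put $A=\sum_mA_m$. By (3), for every $s'$ it differs by a compact operator from the orthogonal direct sum $\sum\Pi_mA_m\Pi_m$, and each $a_rAb_r$ is compact. Thus $A$ is a $K$-modification satisfying $(i)$. By (2), $AEf^m=Au^m=-z_mf^m$, and so
\[
 (P+\lambda_mA)Ef^m=0\qquad\text{for all }m .
\]
The sections $Ef^m\in\Gs_\pc$ are linearly independent by (1), which proves $(ii)$.
\end{proof}

\appendix
\section{Some standard results}\label{appx}

\textbf{Symbols.} The powers $\Lambda^s$ are classical pseudodifferential operators with principal symbols $\omega^s\,\mathrm{id}$~\cite{Seeley}. By the symbol calculus, quantisation defines a unital $*$-homomorphism from $C^\infty(Z)$ to the Calkin algebra of each $H^s$, with $\|a\|_e=\sup|a|$. It therefore extends to $C(Z)$.

\medskip\noindent\textbf{Fredholm theory.} For a bounded operator $L$ between infinite-dimensional Hilbert spaces, $\|L\|_e$ is the maximum of $\limsup\|Lv_k\|$ over sequences of unit vectors tending weakly to zero. The essential spectral radius is the spectral radius in the Calkin algebra. The analytic Fredholm theorem states that a holomorphic family of Fredholm operators on a connected open subset of $\CC$, invertible at one point, has a meromorphic inverse with principal parts of finite rank~\cite[Appendix~C]{DZ}.

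\medskip\noindent\textbf{Defect measures}~\cite{Gerard,Tartar}\textbf{.} Let $v_k$ be sections of a Hermitian bundle that tend weakly to zero in $L^2_\loc$. Along a subsequence there is a Radon measure $\mathfrak m$ on the cosphere bundle, with values in the nonnegative endomorphisms, such that
\[
 \ip{v_k}{\mathsf Cv_k}_{L^2}\to\int\operatorname{tr}(\sigma_{\mathsf C}\,\dd\mathfrak m)=:\int\ip v{\sigma_{\mathsf C}v}\,\dd\mathfrak m
\]
for every compactly supported classical operator $\mathsf C$ of order zero. For a sequence in $H^s_\loc$, one first applies a properly supported operator with principal symbol $\omega^s\,\mathrm{id}$. If $L$ is a differential operator of order $r$ with scalar principal symbol and $Lv_k\to0$ in $H^{s-r}_\loc$, then $\mathfrak m$ is supported in the characteristic set of $L$. Without qualification, ``defect measure'' means $\mu=\operatorname{tr}\mathfrak m$. On $\hM$ it satisfies $\ip{v_k}{av_k}_s\to\int a\,\dd\mu$.

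\medskip\noindent\textbf{Convexity.} Let $\DD$ be a nonempty compact convex subset of a Hausdorff locally convex space, and let $\mathscr W$ be a nonempty convex set. Let $\Phi\colon\DD\times\mathscr W\to\RR$ be affine in each variable and continuous in the first. The minimax theorem~\cite{Fan} states that $\max_\DD\inf_{\mathscr W}\Phi=\inf_{\mathscr W}\max_\DD\Phi$.

The supply--demand theorem~\cite{Gale} concerns a finite bipartite graph with nonnegative weights $d_i$ and $n_j$ on its two sets of vertices. Suppose that the total weight of each set of vertices $i$ is at most the total weight of its neighbours. Then there are $\pi_{ij}\ge0$, supported on the edges, with $\sum_j\pi_{ij}=d_i$ and $\sum_i\pi_{ij}\le n_j$.

\end{document}
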